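# Basic hypergeometric equations are q-Gauss–Manin connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an explicit integral Frobenius structure on every irreducible $q$-hypergeometric equation ${}_n\phi_{n-1}$ with rational parameters, at every prime not dividing their denominators. We then show that it is the one coming from geometry: a hypergeometric factor of a Gauss–Manin connection deforms, in $q$-de Rham (prismatic) cohomology, to the corresponding $q$-hypergeometric equation. In particular, for every odd $p$, the integral $q$-de Rham cohomology of the Legendre family is the $q$-difference module of Heine's series ${}_2\phi_1(q^{1/2},q^{1/2};q;q,z)$. This answers questions of Vargas-Montoya and Scholze.

## 1. Introduction

Fix $\alpha,\beta\in\mathbb Q^n$ with $\alpha_i-\beta_j\notin\mathbb Z$ for all $i,j$, a common denominator $N$, and a prime $p\nmid N$. Let $\sigma f(z)=f(qz)$, and put
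$$\delta=\frac{\sigma-1}{q-1},\qquad [c]=\frac{q^c-1}{q-1},\qquad [\theta+c]=q^c\delta+[c]\qquad(c\in\mathbb Z_p).$$
The $q$-hypergeometric operator is
$$L_q=\prod_{i=1}^n[\theta+\beta_i-1]-z\prod_{i=1}^n[\theta+\alpha_i].$$
At $q=1$ it is the hypergeometric differential operator $L_1$.

Let $S^+\subset S_0$ be the $(p,q-1)$-adic completions of $\mathbb Z[q,z,(1-z)^{-1}]$ and $\mathbb Z[q,z^{\pm1},(1-z)^{-1}]$. They carry the Frobenius $\varphi:(q,z)\mapsto(q^p,z^p)$. They also carry an action of $\Gamma=\mathbb Z_p\rtimes\mathbb Z_p^\times$, given by $\sigma$ and the maps $\gamma_c:(q,z)\mapsto(q^c,z)$, with $\gamma_c\sigma=\sigma^c\gamma_c$.

Put $\mathscr D=S_0[\delta]$ and $P=\mathscr D/\mathscr DL_q$. The module $P$ has the basis $\mathbf e=(1,\delta,\dots,\delta^{n-1})^T$. Write $\sigma\mathbf e=B\mathbf e$. A *Frobenius matrix of period $f$* is a solution $G$ of
$$\sigma(G)\,\varphi^f(B)=BG.\tag{1}$$

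Vargas-Montoya [VM, §4] asked whether $L_q$ has a Frobenius structure. Scholze [Sc, §8] asked for the $q$-de Rham cohomology of the Legendre family, for a preferred class in it, and for the relation with $q$-hypergeometric equations.

### Previous results

For $q=1$, the Frobenius structure is due to Dwork; see [Ke2]. For general $q$, the following results were known.

* Vargas-Montoya [VM] treated $n=1$, $\beta=1$, $p\equiv1\pmod N$.
* Shirai [Sh] treated the Legendre equation over the formal disc at $z=0$, and its rank one unit-root part over the ordinary locus. He left the full family as a question.
* Smirnov [Sm] treated the case where $\alpha_i-\beta_i$ is independent of $i$. For a number $q$ with $|q-1|_p<1$, he obtained an intertwiner over the field of analytic elements.
* Garoufalidis and Wheeler [GW] constructed $q$-hypergeometric classes in their "naive Habiro cohomology". This theory is defined by rational convergence and gluing conditions on series of de Rham classes.

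None of these works identifies the equation with the $q$-de Rham cohomology of Bhatt and Scholze [BS].

### Results

A *cyclotomic factor* is a finite product of polynomials $\varphi^i([p])$, $i\ge0$.

**Theorem 1.** *Let $p$ be any prime not dividing $N$.*

(a) *If $p^f\equiv1\pmod N$, then (1) has a solution with entries in $S^+[1/z]$ whose determinant is a unit of $S_0$ times a cyclotomic factor.*

(b) *There is an explicit $\mathscr D$-module $M$, free of rank $n$ over $S_0$, with an increasing filtration $F_k$ by direct summands. It is isomorphic to $P$ after inverting a cyclotomic factor, and isomorphic to $P$ for all large $p$. The action of $\sigma$ extends to an action of $\Gamma$ that is trivial modulo $q-1$. If $M'$ is attached to parameters $\alpha',\beta'\in\frac1N\mathbb Z^n$ with $(p\alpha',p\beta')\equiv(\alpha,\beta)\bmod\mathbb Z$, there is an explicit $\Gamma$-equivariant isomorphism*
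$$V:M\xrightarrow{\ \sim\ }\sum_k[p]^k\,\varphi^*F_kM'.$$

(c) *If $n\ge2$, then (1) has no solution in $\mathrm{GL}_n(\mathbb Z_p[[q-1,z]])$ for any $f\geq 1$.*

The coefficient ring used in [VM] lies between $S^+$ and $\mathbb Z_p[[q-1,z]]$, and $G$ is required to be invertible over it. By (c), the literal question has a negative answer for $n\ge2$. By (a), the answer is positive for all $p\nmid N$ once one allows a pole at $0$ and a cyclotomic factor in the determinant. At $q=1$ this factor becomes a power of $p$, so $G$ specializes to a strong Frobenius structure of $L_1$.

We now turn to geometry. Let $K$ be a number field and $\mathfrak o=\mathcal O_K[1/N_0]$, where $N_0$ is divisible by $2N$ and by the discriminant of $K$. Let $U\subset\mathbb P^1_{\mathfrak o}$ be the complement of a finite étale divisor containing $0,1,\infty$, and let $X\to U$ be smooth and projective. Put $H=H^d_{\rm dR}(X_K/U_K)$, with Gauss–Manin operator $\nabla=\nabla_{z\,d/dz}$. Assume that the local exponents of $H$ lie in $\mathbb Z[1/N_0]$. Every smooth projective family over an open subset of $\mathbb P^1_{\overline{\mathbb Q}}\setminus\{0,1,\infty\}$ has such a model.

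Let $p\nmid N_0$ and fix an embedding $\mathfrak o\to W=W(\overline{\mathbb F}_p)$. Let $A$ be the $p$-adic completion of $\mathcal O(U_W)$, and put $S=A[[q-1]]$. We extend scalars from $S_0$ to $S$ without changing notation.

The $d$-th $q$-de Rham cohomology $\mathcal H$ of the family is an $S$-module with a Frobenius $\Phi$ and an action of $\Gamma$ (§5). The operator $\sigma$ is its $q$-Gauss–Manin connection. With $t=\log q$, there is a canonical embedding $\mathcal H[1/p]\subset(H\otimes A[1/p])[[t]]$ (§4).

Let $E(t,s)\in\mathbb Q[s][[t]]$ be the series characterized by
$$E(t,k)=\prod_{i=1}^n\frac{(q^{\alpha_i};q)_k\,(\beta_i)_k}{(q^{\beta_i};q)_k\,(\alpha_i)_k}\qquad(k=0,1,2,\dots)$$
for parameters in $(0,1]$. It exists because power sums over $0\le j<k$ are polynomials in $k$. The operator $E(t,\nabla)$ appears in [GW]. Finally, let $(D,F_\bullet)$ be the algebraic connection obtained from $M$ at $q=1$. Over $\mathbb Q$, it is the connection of $L_1$.

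**Theorem 2.** *Suppose that $D$ occurs in $H$ with multiplicity $\mu$.*

(a) *The $D$-isotypic part of $H$ lifts to a $\Gamma$-stable direct summand of $\mathcal H[1/p]$, which is isomorphic to $M[1/p]^{\oplus\mu}$ as a $q$-difference module. Every class in $H$ killed by $L_1$ lifts to a class in $\mathcal H[1/p]$ killed by $L_q$.*

(b) *Suppose that $\mu=1$, that the parameters lie in $(0,1]$, and that the multisets $\alpha,\beta\bmod\mathbb Z$ are stable under multiplication by $p$. Let $\omega\ne0$ be killed by $L_1$, let $\iota:D\to H$ be the resulting embedding, and let $j$ be the largest integer with $\iota(F_k)\subset\mathrm{Fil}^{j-k}H$ for all $k$. Then*
$$\omega_q=\Big(\frac{q-1}{\log q}\Big)^{j}E(\log q,\nabla)\,\omega$$
*lies in $\mathcal H[1/p]$ and is killed by $L_q$. It is the image of the distinguished element $e_0\in M$ under an isomorphism $\tilde\iota$ from $M[1/p]$ onto the summand in (a). Under $\tilde\iota$, Frobenius becomes $\lambda[p]^jV^{-1}$ for some $\lambda\in W^\times$.*

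(c) *In the situation of (b), suppose that $p\ge d+2$, that all $H^i_{\rm dR}(X_A/A)$ are projective, and that $\iota(D_A)\subset H^d_{\rm dR}(X_A/A)$. Then $\tilde\iota(M)\subset\mathcal H$. If $\iota$ is split injective, or bijective, over $A$, then so is $\tilde\iota$ over $S$.*

**Corollary 3.**

(a) *Let $p$ be odd, and let $\mathcal H$ be the first $q$-de Rham cohomology over $S_0$ of the Legendre family $y^2=x(x-1)(x-z)$. The class*
$$\omega_q=\frac{q-1}{t}\,E(t,\nabla)\Big[\frac{dx}y\Big]=\frac{q-1}{t}\Big(1-\frac{\nabla}{2}\,t+\frac{4\nabla^2-\nabla}{48}\,t^2+\cdots\Big)\Big[\frac{dx}y\Big],$$
*which does not depend on $p$, lies in $\mathcal H$. The elements $\omega_q,\delta\omega_q$ form a basis of $\mathcal H$, and*
$$(1-\sigma)^2\omega_q=z\,(1-q^{1/2}\sigma)^2\omega_q.$$

(b) *Let $\omega$ be the standard holomorphic form on the Dwork family $x_1^N+\dots+x_{N-1}^N+zx_N^N=Nx_1\cdots x_N$, $N\ge3$. For $p>N$, the class $\omega_q=((q-1)/t)^{N-2}E(t,\nabla)\omega$ lies in the integral $q$-de Rham cohomology and satisfies*
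$$(1-\sigma)^{N-1}\omega_q=z\prod_{i=1}^{N-1}(1-q^{i/N}\sigma)\,\omega_q.$$

For $p<d+2$ we obtain the comparison only after inverting $p$. We make no claim about Habiro cohomology.

The proof has two parts. In §§2–3 we write down $M$, $V$ and the action of $\Gamma$. In §§4–6 we show that such a structure is determined, up to isogeny, by its reduction at $q=1$ together with a filtration, and we match these data with those of $\mathcal H$.

## 2. The module $M$

Let $I=\frac1N\mathbb Z$, and write $x^-=x-\frac1N$. For $x\in I$ put
$$m(x)=\#\{i:\alpha_i\equiv x\bmod\mathbb Z\}-\#\{i:\beta_i\equiv x\bmod\mathbb Z\},\qquad m_\pm=\max(\pm m,0).$$
Define $h:I\to\mathbb Z$ by $h(0)=0$ and $h(x)-h(x^-)=m(x)$. Both $m$ and $h$ have period $1$. The function $h$ is the zigzag function that governs hypergeometric Hodge numbers, as conjectured by Corti and Golyshev and proved by Fedorov [Fe]. We do not use that theorem.

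Let $M$ be the left $\mathscr D$-module with generators $e_x$ $(x\in I)$ and relations
$$[\theta+x]^{m_-(x)}e_x=[\theta+x]^{m_+(x)}e_{x^-},\qquad e_{x+1}=z^{-1}e_x.\tag{2}$$
One may think of $e_x$ as the series $\sum_s z^s\prod_{x<y\le x+1}\Gamma_q(s+y)^{m(y)}$. We will often use the identity $[\theta+c]\,z=z\,[\theta+c+1]$.

Give $\delta^je_x$ the weight $j+h(x)$. Let $F_kM$ be the $S_0$-span of these elements of weight at most $k$.

**Lemma 2.1.** *Each $F_k/F_{k-1}$ is free, of rank*
$$n_k=\#\{x\in I\cap(0,1]:h(x^-)\le k<h(x)\}.$$
*Hence $M$ is free of rank $\sum n_k=n$.*

*Proof.* View $I/\mathbb Z$ as a cycle graph with edges $(x^-,x)$. Then $M$ is the cokernel of a map $\mathscr D^N\to\mathscr D^N$, with one generator for each vertex and one relation for each edge. Both sides of the relation for $(x^-,x)$ have weight $\max(h(x^-),h(x))$. Give the relation this weight.

In weight $k$, the associated graded map goes from the free $S_0$-module on the edges of the subgraph $\{h\le k\}$ to the free $S_0$-module on its vertices. It sends an edge to the difference of its endpoints, each multiplied by a power of $q$. On the edge ending at $1$, that endpoint has an extra factor $z^{-1}$.

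If $k\ge\max h$, the subgraph is the whole cycle. The determinant is then $\pm q^a(1-q^bz^{-1})$, which is a unit. Otherwise the subgraph is a disjoint union of $n_k$ paths, and the map is injective with free cokernel of rank $n_k$. The graded map is thus always injective, so its cokernel is $\mathrm{gr}\,M$. ∎

**Lemma 2.2.** *There is a product $\kappa$ of elements $[c]$, with $0\ne c\in I$ independent of $p$, such that $P[1/\kappa]\cong M[1/\kappa]$.*

*Proof.* If the parameters lie in $(0,1]$, composing the relations (2) from $0$ to $1$ gives $L_qe_0=0$. This defines a map $P\to M$. To shift parameters by integers, use the maps
$$P(\alpha+\epsilon_i,\beta)\to P(\alpha,\beta),\ \ 1\mapsto[\theta+\alpha_i],\qquad P(\alpha,\beta-\epsilon_i)\to P(\alpha,\beta),\ \ 1\mapsto[\theta+\beta_i-1],$$
where $\epsilon_i$ is the $i$-th unit vector.

In the cokernel of each of these three maps, every generator is killed by a product of operators $[\theta+a]$ with $m(a)>0$. It is also killed by a product of operators $[\theta+b]$ with $m(b)<0$. For $e_x$ with $0<x<1$, this follows by composing the relations from $x$ to $1$, and from $0$ to $x$.

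Since $[\theta+a]-q^{a-b}[\theta+b]=[a-b]$, the cokernels vanish after inverting a suitable $\kappa$. All the modules are free of rank $n$, so the maps become isomorphisms. ∎

Each such $[c]$ is a unit times $[p^{v_p(c)}]$. So $\kappa$ is a unit times a cyclotomic factor, and it is a unit for large $p$.

Both proofs also work over $S^+[1/z]$, and at $q=1$ over $\mathbb Z[1/N][z^{\pm1},(1-z)^{-1}]$. The latter case defines the filtered connection $(D,F_\bullet)$.

## 3. Frobenius and the action of $\Gamma$

Consider the complete local rings
$$\Lambda_1=\mathbb Z_p[[q-1,\sigma-1]]\ \subset\ \Lambda_p=\mathbb Z_p[[q-1,\delta]],\qquad\sigma=1+(q-1)\delta.$$
For $\nu\in\{1,p\}$, let $\tau_\nu$ be the continuous automorphism of $\Lambda_\nu$ that fixes $q$ and sends $\sigma$ to $q^\nu\sigma$. Thus $\tau_p\delta=q^p\delta+[p]$.

**Lemma 3.1.** *Let $g:\mathbb Z_p\to\Lambda_\nu^\times$ be continuous, with $\tau_\nu g(y)=g(y+\nu)$. There is a unique family $(C_u)_{u\in I}$ in $\Lambda_\nu^\times$ such that*
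$$C_u=g(u)^{m(u)}C_{u^-},\qquad\tau_\nu C_u=C_{u+\nu},\qquad C_0|_{\delta=0}=1.$$

*Proof.* Modulo the maximal ideal $\mathfrak m$, the function $g$ has period $p$. Choose a Teichmüller unit $\varepsilon$ with $\prod_{j=0}^{p-1}\varepsilon g(j)\equiv1\bmod\mathfrak m$. For integers $k\ge0$ put $J(k)=\prod_{0\le j<k}\varepsilon g(j)$.

Modulo any $\mathfrak m^e$, the function $g$ has a period $p^s$ with $s\geq 1$. The product of $\varepsilon g$ over this period lies in the finite $p$-group $(1+\mathfrak m)/(1+\mathfrak m^e)$. So $J$ has $p$-power period modulo $\mathfrak m^e$, and it extends continuously to $\mathbb Z_p$. We have
$$J(y+1)=\varepsilon g(y)J(y),\qquad\tau_\nu J(y)=J(y+\nu)/J(\nu).$$
The sum of $m$ over a period is zero. Hence the elements
$$\varepsilon^{-h(u)}\prod_{y\in I,\ u<y\le u+1}J(y)^{m(y)}$$
satisfy the first two conditions. Dividing by a unit of $\mathbb Z_p[[q-1]]$ gives the third.

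The ratio $\rho$ of two such families is independent of $u$, is fixed by $\tau_p$, and equals $1$ at $\delta=0$. So $\rho-1$ is divisible by the infinitely many non-associate primes $\delta-[pk]$ of the factorial ring $\Lambda_p$. Hence $\rho=1$. ∎

From now on, $C_u\in\Lambda_p^\times$ denotes the family attached to the function equal to $[\theta+y]$ for $y\in\mathbb Z_p^\times$ and to $1$ for $y\in p\mathbb Z_p$. In this case $J|_{\delta=0}$ is Koblitz's $p$-adic $q$-gamma function [Ko], which also appears in the constant term of Smirnov's intertwiner.

The module $M'$ is attached to $m'(x)=m(px)$. We extend $e'_y$ and $h'(y)$ to real $y$ by rounding down to $I$. The operator $\sigma$ acts diagonally on $\varphi^*M'$, so
$$[\theta+py](1\otimes v)=[p]\otimes[\theta+y]v.\tag{3}$$
By Lemma 2.1, the module $\widetilde M=\sum_k[p]^k\varphi^*F_kM'$ is free of rank $n$. By (3), it is the $\mathscr D$-module generated by the elements $\tilde e_y=[p]^{h'(y)}\otimes e'_y$. Also by (3), $\delta^j\tilde e_y\to0$ as $j\to\infty$, so elements of $\Lambda_p$ can be applied to $\tilde e_y$. Put
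$$v_u=C_u\,\tilde e_{u/p}\in\widetilde M\qquad(u\in I).$$

**Proposition 3.2.** *The formula*
$$V(e_x)=\sum_{r=0}^{p-1}z^r\,v_{x+r}\tag{4}$$
*defines an isomorphism of $\mathscr D$-modules $V:M\to\widetilde M$.*

*Proof.* We have $\tilde e_{y+1}=z^{-p}\tilde e_y$ and $C_{u+p}z^{-p}=z^{-p}C_u$. So $v_{u+p}=z^{-p}v_u$, and the summands in (4) depend only on $r$ modulo $p$. This gives $V(e_{x+1})=z^{-1}V(e_x)$.

Next we claim that
$$[\theta+u]^{m_-(u)}v_u=[\theta+u]^{m_+(u)}v_{u^-}.\tag{5}$$
If $u\notin pI$, then $\tilde e_{u/p}=\tilde e_{u^-/p}$, and (5) is the recursion for $C_u$. If $u=py$ with $y\in I$, then $C_u=C_{u^-}$, $m(u)=m'(y)$, and $u^-/p$ rounds down to $y^-$. In this case (5) follows from (3) and the relation (2) in $M'$. The powers of $[p]$ agree because $h'(y)+m'_-(y)=h'(y^-)+m'_+(y)$.

Since $[\theta+x]z^r=z^r[\theta+x+r]$ and $m(x+r)=m(x)$, equation (5) shows that $V$ respects the remaining relations.

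For surjectivity, note that $[\theta-r]$ is topologically nilpotent on $z^rv_{x+r}$. So $\mathbb Z_p[[q-1]][\delta]$ acts on this element through a complete local ring with residue field $\mathbb F_p$, in which $\delta\equiv r$. Therefore
$$\lim_{s\to\infty}(1-\delta^{p-1})^{p^s}V(e_x)=v_x.$$
The submodule $V(M)$ is closed, so it contains every $v_x$. It then contains $C_x^{-1}v_x=\tilde e_{x/p}$, and these elements generate $\widetilde M$. A surjection between free modules of rank $n$ is bijective. ∎

For $c\in\mathbb Z_p^\times$ put
$$u_c(T)=\frac{T^c-1}{c\,(T-1)}\in1+(T-1)\mathbb Z_p[[T-1]],\qquad g_c(y)=\frac{u_c(q^y\sigma)}{u_c(q)}\in\Lambda_1^\times.$$
Let $\gamma_c$ act on $\Lambda_\nu$ by $(q,\sigma)\mapsto(q^c,\sigma^c)$. This action commutes with $\tau_\nu$, and
$$\gamma_c([\theta+y])=g_c(y)[\theta+y],\qquad\gamma_c([p])/[p]=u_c(q^p)/u_c(q).\tag{6}$$
Let $Q_x\in\Lambda_1^\times$ be the family attached to $g_c$ by Lemma 3.1. The ring $\Lambda_1$ acts on $M$, since $\sigma\equiv1$ modulo $q-1$.

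**Proposition 3.3.** *The formula $\gamma_c(e_x)=Q_xe_x$ extends $\sigma$ to a semilinear action of $\Gamma$ on $M$. This action is trivial modulo $q-1$ and commutes with $V$.*

*Proof.* Give $M$ a second $\mathscr D$-module structure, in which $a\in S_0$ acts as $\gamma_c(a)$ and $\sigma$ acts as $\sigma^c$. Then $[\theta+x]$ acts as $g_c(x)[\theta+x]$. By Lemma 3.1, the elements $Q_xe_x$ satisfy (2) for this structure. This defines a semilinear map $\gamma_c$ with $\gamma_c\sigma=\sigma^c\gamma_c$.

The identity $\gamma_c\gamma_{c'}=\gamma_{cc'}$ follows from $g_{cc'}=g_c\cdot\gamma_c(g_{c'})$ and uniqueness in Lemma 3.1. The elements $g_c(y)$, and hence the $Q_x$, are congruent to $1$ modulo $(q-1,\sigma-1)$. So modulo $q-1$ the map $\gamma_c$ commutes with $\delta$ and fixes each $e_x$. It is therefore trivial modulo $q-1$.

We have $V(\gamma_ce_x)=\sum_r z^rQ_{x+r}v_{x+r}$. So it remains to show that $\gamma_cv_u=Q_uv_u$. By definition, $\gamma_cv_u=\rho_uv_u$, where
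$$\rho_u=\Big(\frac{\gamma_c[p]}{[p]}\Big)^{h'(u/p)}\cdot\frac{\gamma_cC_u}{C_u}\cdot Q'_{u/p}(q^p,\sigma),$$
and the index of $Q'$ is rounded down to $I$. These elements satisfy $\tau_p\rho_u=\rho_{u+p}$ and $\rho_0|_{\delta=0}=1$.

They also satisfy $\rho_u/\rho_{u^-}=g_c(u)^{m(u)}$. Indeed, if $u\notin pI$, only the middle factor changes, and we apply (6). If $u=py$, only the outer factors change, and
$$\frac{u_c(q^p)}{u_c(q)}\cdot\frac{u_c(q^{py}\sigma)}{u_c(q^p)}=g_c(u).$$
Uniqueness in Lemma 3.1, with $\nu=p$, gives $\rho_u=Q_u$. ∎

**Proof of Theorem 1.** Part (b) has now been proved.

For (a), compose $f$ successive maps $V$, pulled back by powers of $\varphi$. After inverting a cyclotomic factor, Lemma 2.2 turns the composite into an isomorphism $P\to\varphi^{f*}P$. Clearing denominators gives a matrix $G$ over $S_0$ that satisfies (1). Its determinant has the stated form, because each $\varphi^i([p])$ is prime in $S_0$.

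To bound the pole at $0$, note that each $e'_y$ is killed by a $q$-hypergeometric operator whose leading coefficient is a unit of $S^+$. So $S^+[\delta]e'_y$ is finite over $S^+$, and the coordinates of all $\delta^je'_y$ lie in $z^{-k}S^+$ for a single $k$. Thus (4) is defined over $S^+[1/z]$, up to a power of $[p]$. Lemma 2.2 holds over that ring too.

For (c), write $B=1+(q-1)Z$, where $Z$ is a companion matrix. At $z=0$, equation (1) becomes
$$Z(0)G(0)=[p^f]\,G(0)\,\varphi^f(Z(0)).$$
If $G(0)$ is invertible, then $Z(0)\equiv0$ modulo $(p,q-1)$. But a companion matrix of size at least $2$ has an entry equal to $1$. ∎

## 4. Wach modules

From now on $p$ is odd, $A$ and $S$ are as in Theorem 2, and $R=W[[q-1]]$. The map $\varphi:S\to S$ is finite flat and is the usual Frobenius on $W$. "Equivariant" refers to $\sigma$ and the $\gamma_c$. We write $\gamma=\gamma_{1+p}$.

A *Wach module* is a finitely generated $S$-module $\mathcal N$ without $p$-torsion, such that $\mathcal N[1/p]$ is projective, together with:

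* a semilinear action of $\Gamma$ that is trivial on $\overline{\mathcal N}=\mathcal N[1/p]/(q-1)$;
* an equivariant isomorphism $\Phi:(\varphi^*\mathcal N)[1/[p]]\to\mathcal N[1/[p]]$.

We write $\Phi v$ for $\Phi(1\otimes v)$. This is a variant, up to isogeny, of the notion studied by Berger [Be] and Abhinandan [Ab]. Proposition 4.2 below is a form of their full faithfulness theorems, and we include a direct proof.

The module $\overline{\mathcal N}$ inherits $\Phi$ and a connection $\nabla=\delta\bmod(q-1)$. On $(q-1)^k\mathcal N[1/p]/(q-1)^{k+1}$, the element $\gamma$ acts by $(1+p)^k$. So each element of $\overline{\mathcal N}$ has a unique $\gamma$-fixed lift to the $(q-1)$-adic completion of $\mathcal N[1/p]$. This gives a canonical embedding
$$\mathcal N[1/p]\subset\overline{\mathcal N}[[t]],\qquad\text{with }\gamma_c:t\mapsto ct\ \text{ and }\ \sigma=e^{t\nabla}.\tag{7}$$
The last formula holds because $t^{-1}\log\sigma$ commutes with $\gamma$ and reduces to $\nabla$. In particular, *an equivariant linear map is determined by its reduction*. These remarks do not use $\Phi$.

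**Lemma 4.1.** *If the parameters lie in $(0,1]$, then (7) sends $e_0\in M$ to $E(t,\nabla)\bar e_0$.*

*Proof.* Put $\theta=t^{-1}\log\sigma$, and view $Q_0$ as an element of $\mathbb Q_p[\theta][[t]]$. For an integer $k\ge0$, Lemma 3.1 gives
$$Q_0|_{\theta=k}=Q_k|_{\theta=0}=\prod_{y\in I,\ 0<y\le k}\big(\gamma_c[y]/[y]\big)^{m(y)}=\frac{E(ct,k)}{E(t,k)}.$$
Hence $Q_0=E(ct,\theta)/E(t,\theta)$. So $E(t,\theta)^{-1}e_0$ is the $\gamma$-fixed lift of $\bar e_0$. ∎

**Relative position.** Let $T_1,T_2$ be finite free modules over a discrete valuation ring with uniformizer $\varpi$, and let $\Phi:T_1[1/\varpi]\to T_2[1/\varpi]$ be an isomorphism. The images of $T_1\cap\Phi^{-1}(\varpi^jT_2)$ form the *relative position filtration* $\mathrm{Fil}^j$ of $T_1/\varpi$. By the theory of elementary divisors, it is compatible with direct sums, tensor products and duals.

Apply this to the ring $\mathcal O=S_{([p])}$, whose residue field $\mathbb L$ has characteristic zero. Since $\varphi(q-1)=[p](q-1)$, we obtain a filtration on
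$$\varphi^*\mathcal N\otimes_S\mathbb L=\overline{\mathcal N}\otimes_{A,\varphi}\mathbb L.$$
We call it the *filtration of $\mathcal N$*. If it is the base change of a filtration of $\overline{\mathcal N}$ by subbundles, we use the same name for the latter.

For example, let $M^{(i)}$ be attached to $x\mapsto m(p^ix)$, and let $f\ge1$ be minimal with $m(p^fx)=m(x)$ for all $x$. By Theorem 1(b),
$$\mathbf M=\bigoplus_{i=0}^{f-1}M^{(i)},\qquad\Phi=V^{-1},$$
is a Wach module, and its filtration is $\mathrm{Fil}^{-k}=F_k$.

**Proposition 4.2.** *Let $\mathcal N_1,\mathcal N_2$ be Wach modules. Every map $\overline{\mathcal N}_1\to\overline{\mathcal N}_2$ compatible with $\Phi$, $\nabla$ and the filtrations lifts uniquely to an equivariant map $\mathcal N_1[1/p]\to\mathcal N_2[1/p]$. The lift commutes with $\Phi$.*

*Proof.* Put $\mathcal N=\mathrm{Hom}(\mathcal N_1,\mathcal N_2)$. We are given $v\in\overline{\mathcal N}$ with $\Phi v=v$, $\nabla v=0$ and $v\in\mathrm{Fil}^0$. By (7), it suffices to lift $v$ to an element of $\mathcal N[1/p]$ fixed by $\Phi$ and $\gamma$.

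Choose $w\ge0$ with $\Phi\mathcal N\subset[p]^{-w}\mathcal N$, and put $\mathcal N'=(q-1)^{w+1}\mathcal N$. Then $\Phi^k\mathcal N'\subset[p^k]\mathcal N'$ for all $k$. So $1-\Phi$ is bijective on $\mathcal N'[1/p]$. Put
$$\Pi=\prod_{k=1}^{w}\frac{\gamma-(1+p)^k}{1-(1+p)^k}.$$
Take any lift $v_0\in\mathcal N[1/p]$ of $v$, and let $v_1=\Pi v_0$. Modulo $\mathcal N'[1/p]$, this is the unique $\gamma$-fixed lift of $v$.

We claim that $\Phi v_1\in\mathcal N[1/p]$. Put $T=\varphi^*\mathcal N\otimes\mathcal O$. The element $\gamma$ acts trivially on $T/[p]$, and $q^p-1$ is a uniformizer of $\mathcal O$. So $\gamma$ acts on $[p]^kT/[p]^{k+1}T$ by $(1+p)^k$, and $\Pi([p]T)\subset[p]^{w+1}T$.

Since $v\in\mathrm{Fil}^0$, there is $y\in T$ with $y\equiv1\otimes v_0\bmod[p]$ and $\Phi y\in\mathcal N\otimes\mathcal O$. Then $1\otimes v_1\equiv\Pi y\bmod[p]^{w+1}$, so $\Phi v_1\in\mathcal N\otimes\mathcal O$. Thus $\Phi v_1$ has no pole along the prime $[p]$. As $\mathcal N[1/p]$ is projective, the claim follows.

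Now $\Phi v_1$ is another lift of $v$ that is $\gamma$-fixed modulo $\mathcal N'[1/p]$. Hence $\Phi v_1-v_1\in\mathcal N'[1/p]$. Write it as $(1-\Phi)v_2$ with $v_2\in\mathcal N'[1/p]$. Then $v_1+v_2$ is fixed by $\Phi$. The element $(\gamma-1)(v_1+v_2)$ lies in $\mathcal N'[1/p]$ and is fixed by $\Phi$, so it vanishes. ∎

**Lemma 4.3.** *Let $\mathcal N$ be a Wach module. Suppose that $\overline{\mathcal N}$ is a trivial connection and that the filtration of $\mathcal N$ is spanned by horizontal sections. Then $\mathcal N[1/p]$ has a basis fixed by $\sigma$.*

*If moreover $\mathcal N$ has rank one and its filtration jumps at $j$, then a nonzero horizontal section $v$ satisfies $\Phi v\in p^jW^\times v$.*

*Proof.* A Teichmüller point $x\in U(W)$ gives a map $S\to R$ that commutes with $\varphi$ and the $\gamma_c$. Let $\mathcal N_x$ be the fibre of $\mathcal N$ modulo $p$-power torsion. Then $\mathcal N_x\otimes_RS$ is a Wach module, with $\sigma$ acting through $S$. Its reduction is $\overline{\mathcal N}$, with the same $\Phi$ and $\nabla$.

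Bases adapted to the relative position over $\mathcal O$ spread out to $S[1/ps]$ for some $s\notin([p])$. The image of $s$ in $S/[p]=A[\zeta_p]$ has only finitely many zeros. Choose $x$ outside them. Then the filtration of $\mathcal N_x\otimes_RS$ is given by the fibre at $x$ of the filtration of $\mathcal N$. The latter is constant, so the two agree. Proposition 4.2 gives $\mathcal N[1/p]\cong\mathcal N_x[1/p]\otimes_RS$. This proves the first statement, since $R[1/p]$ is a principal ideal domain.

In rank one, the double dual of $\mathcal N_x$ is free over $R$. On a generator, $\Phi$ is multiplication by a unit of $R[1/[p]]$, which must be $[p]^j$ times a unit of $R$. Now put $q=1$. ∎

## 5. $q$-de Rham cohomology

Put $\bar S=S/[p]$. The map $\varphi$ induces a $\Gamma$-invariant map $A=S/(q-1)\to\bar S$. Let $X^{(1)}$ be the base change of $X_A$ along this map, and put
$$\mathcal C=R\Gamma_{\Delta}(X^{(1)}/S),\qquad\mathcal H^i=H^i(\mathcal C),\qquad\mathcal H=\mathcal H^d.$$
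Here $R\Gamma_\Delta$ is prismatic cohomology over the prism $(S,([p]))$. It is computed locally by $q$-de Rham complexes [BS, §16], and $\Gamma$ acts on it by functoriality. We use the following results.

**(P1)** The complex $\mathcal C$ is perfect and commutes with base change of prisms. The Frobenius $\Phi:\varphi^*\mathcal C\to\mathcal C$ is an isomorphism after inverting $[p]$ [BS, Theorem 1.8].

**(P2)** The complex $\mathcal C/[p]$ has a finite increasing Hodge–Tate filtration, with graded pieces isomorphic to $R\Gamma(X^{(1)},\Omega^j)[-j]$ [BS, Theorem 1.8].

**(P3)** There is an isomorphism $\mathcal C/(q-1)\cong R\Gamma_{\rm dR}(X_A/A)$. Under it, $\Gamma$ acts trivially, $\Phi$ is the crystalline Frobenius, and $\delta$ induces the Gauss–Manin operator. This is the crystalline comparison [BS, Theorem 5.2] for the prisms $S/(q-1)$ and $S/(q-1)^2$. In both rings $([p])=(p)$, since $p$ is odd. Over the second ring, $\sigma$ acts by Taylor's formula $1+(q-1)\nabla$.

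**(P4)** The complex $\varphi^*\mathcal C$ has a decreasing Nygaard filtration $\mathrm{Ny}^j$, and $\Phi$ refines to maps $\mathrm{Ny}^j\to[p]^j\mathcal C$. These are isomorphisms for large $j$. On graded pieces they identify $\mathrm{gr}^j\mathrm{Ny}$ with the $j$-th step of the Hodge–Tate filtration. The de Rham comparison refines to exact triangles
$$([p])\otimes\mathrm{Ny}^{j-1}\to\mathrm{Ny}^j\to\mathrm{Fil}^j_{\rm Hodge}R\Gamma_{\rm dR}(X^{(1)}/\bar S).$$
See [BS, §15] and [BL, §§5.1–5.2].

The de Rham comparison in (P4) is the base change of (P3) along $A\to\bar S$. Indeed, the functorial de Rham comparison is unique, because $\bar S$ has no $p$-torsion [LL, §3]. It can therefore be computed as in [BS, §6], by applying the crystalline comparison along the Frobenius-compatible lift $S\to W(\bar S)$ of $\varphi\bmod[p]$. This lift factors through $S/(q-1)$.

**Proposition 5.1.** *The module $\mathcal H$, taken modulo $p$-power torsion, is a Wach module. Its reduction is $H\otimes A[1/p]$, and its filtration is the Hodge filtration. If all $H^i_{\rm dR}(X_A/A)$ are projective, then $\mathcal H$ is projective and $\mathcal H/(q-1)=H^d_{\rm dR}(X_A/A)$.*

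*Proof.* Let $b$ be the sum of the Betti numbers of a complex fibre. For $y\in\mathrm{Spec}\,S$, let $b(y)$ be the total dimension of the cohomology of $\mathcal C\otimes^Lk(y)$. On $\mathrm{Spec}\,S[1/p]$, we have $b(y)=b$ along $q=1$ by (P3), and $b(y)\le b$ along $[p]=0$ by (P2).

*The generic value of $b(y)$ is $b$.* Localize at the prime $(q-1)$. There are equivariant exact sequences
$$0\to\mathcal H^i/(q-1)\to H^i(\mathcal C/(q-1))\to\mathcal H^{i+1}[q-1]\otimes(q-1)/(q-1)^2\to0,$$
where $\mathcal H^{i+1}[q-1]$ is the submodule killed by $q-1$. The element $\gamma$ acts trivially on the middle terms. So it acts on $\mathcal H^{i+1}[q-1]$ by $(1+p)^{-1}$. But it acts on the $k$-th graded piece of the $(q-1)$-adic filtration of $\mathcal H^{i+1}$ by $(1+p)^k$, with $k\ge0$. Hence the localized cohomology has no torsion, and the generic value is $b$.

*Projectivity.* Let $\mathfrak a\subset S[1/p]$ be the radical ideal of the closed set $\{b(y)>b\}$. This set misses $[p]=0$, so (P1) gives $\varphi(\mathfrak a)\subset\mathfrak a$. It also misses $q=1$, so $\mathfrak a$ contains an element $p^k+(q-1)s$ with $s\in S$. The Frobenius iterates of this element converge to $p^k$, and the ideal $\mathfrak a\cap S$ is closed. Hence $\mathfrak a$ is the unit ideal.

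So $b(y)$ is constant on $\mathrm{Spec}\,S[1/p]$. By semicontinuity, each $\mathcal H^i[1/p]$ is projective and commutes with base change. If the de Rham cohomology is projective over $A$, then $b(y)=b$ at all closed points of $\mathrm{Spec}\,S$. In that case the same conclusion holds over $S$.

*The filtration.* Localize at $([p])$. Since $b(y)=b$ there, the Hodge–Tate spectral sequence degenerates. So $H^i(\mathrm{gr}^j\mathrm{Ny})$ injects into $[p]^j\mathcal H^i/[p]^{j+1}\mathcal H^i$. Descending induction on $j$ shows that $H^i(\mathrm{Ny}^j)\to[p]^j\mathcal H^i$ is injective. Ascending induction then gives
$$H^i(\mathrm{Ny}^j)=\{v\in\varphi^*\mathcal H^i:\Phi v\in[p]^j\mathcal H^i\}.$$
These modules are torsion-free, so the first arrow of the triangle in (P4) is injective on cohomology. Hence $H^i(\mathrm{Ny}^j)$ maps onto the $j$-th step of the Hodge filtration. ∎

## 6. Proof of Theorem 2

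Let $\mathbf D=\bigoplus_iD^{(i)}$ be the algebraic connection underlying $\overline{\mathbf M}$. Put $Y=\mathcal Hom(\mathbf D,H)$ on $U_K$. Filter it using the Hodge filtration on $H$ and $\mathrm{Fil}^{-k}=F_k$ on $\mathbf D$.

Each $D^{(i)}$ is absolutely irreducible [BH], and $H$ is semisimple [De, §4.2]. So $Y$ is semisimple, and
$$Y=Y_0\oplus Y_1,$$
where $Y_0$ is spanned by horizontal sections and $Y_1$ has no trivial constituent. Let $\pi$ be the projection onto $Y_0$.

### Step 1. Frobenius preserves $Y_0$ and $Y_1$

Let $A^\dagger\subset A$ be the ring of overconvergent functions. The crystalline Frobenius of $H$ is an isomorphism over $A^\dagger[1/p]$, because the family is smooth and proper over $U_W$ [Bt, Théorème 5].

The same holds for $\mathbf D$. At $q=1$, formula (4) is a finite sum of terms
$$z^rp^a\otimes\sum_{j\geq0}c_jp^j\nabla^je'_y,\qquad c_j\in\mathbb Z_p.$$
The coordinates of $\nabla^je'_y$ are integral, with poles of order $O(j)$. So these terms are overconvergent. The determinant of $V$ is a power of $p$ times an element of $A^\dagger\cap A^\times=(A^\dagger)^\times$.

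Thus $Y$ has an overconvergent Frobenius structure, and so it is solvable at the Gauss point. It has regular singularities, at most one in each residue disc, and its exponents lie in $\mathbb Z_{(p)}$. Under these hypotheses, Christol's transfer theorem [Ke1, Theorem 13.7.1] applies. It says that on each singular residue disc, with coordinate $s$, the connection is meromorphically isomorphic to $s\,d/ds$ plus a constant matrix.

A horizontal section of such a connection on an annulus is a Laurent polynomial. So every horizontal section of $Y$ over $A^\dagger[1/p]$ extends meromorphically to $\mathbb P^1$, and is algebraic.

Frobenius preserves horizontal sections, so it preserves $Y_0$. The same argument applies to the dual $Y^\vee$. Since $Y_1$ is the annihilator of the horizontal sections of $Y^\vee$, it is preserved too.

### Step 2. The projection $\pi$ is filtered, and the filtration of $Y_0$ is constant

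We read the filtration from Frobenius at auxiliary primes. This idea goes back to Ogus [Og].

Discard finitely many primes of $\mathfrak o$. We may then assume that the Hodge cohomology of $X/U$ is locally free, that $Y=Y_0\oplus Y_1$ holds over $U$, and that $Y_0$ has a horizontal basis over $U$.

Let $\ell\equiv1\pmod N$ be a remaining prime, and embed $\mathfrak o$ in $W(\overline{\mathbb F}_\ell)$. Theorem 1(b) for the prime $\ell$ gives a Frobenius on each $D^{(i)}$. Step 1 applies to the resulting Frobenius on $Y$.

Let $x\in U(W(\overline{\mathbb F}_\ell))$ be a Teichmüller point. We claim that $\mathrm{Fil}^j(Y_x/\ell)$ is the image of
$$\{v\in Y_x:\Phi v\in\ell^jY_x\}.$$
For $H_x$, this is Mazur's theorem [BO, Theorem 8.26], which applies because the Hodge cohomology is torsion-free. For $\mathbf D_x$, it is Theorem 1(b). It follows for $Y_x$ because relative position is compatible with Hom.

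By Step 1, the filtration of $Y_x/\ell$ is therefore the direct sum of filtrations of $Y_{0,x}/\ell$ and $Y_{1,x}/\ell$. The first of these is independent of $x$, since Frobenius has a constant matrix in a horizontal basis.

As $\ell$ and $x$ vary, the reductions of the points $x$ are Zariski dense in $U$. So $\pi$ preserves the filtration. The subbundle $\mathrm{Fil}^jY_0$ defines a map from $U$ to a Grassmannian. This map is constant on infinitely many fibres of $U\to\mathrm{Spec}\,\mathfrak o$, so it is constant on $U_K$.

### Step 3. Proof of (a)

Put $\mathcal N=\mathrm{Hom}(\mathbf M,\mathcal H)$, with $\mathcal H$ taken modulo $p$-power torsion. By Proposition 5.1, this is a Wach module with reduction $Y\otimes A[1/p]$ and with the filtration above.

By Steps 1 and 2 and Proposition 4.2, the projection $\pi$ lifts to an idempotent $\tilde\pi$ of $\mathcal N[1/p]$ that commutes with $\Phi$ and $\Gamma$. The Wach module $\mathcal N_0=\tilde\pi\mathcal N$ satisfies the hypotheses of Lemma 4.3. So $\mathcal N_0[1/p]$ has a $\sigma$-fixed basis.

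By (7), $\tilde\pi$ preserves each $\mathrm{Hom}(M^{(i)},\mathcal H)[1/p]$. Put
$$\mathcal G=\tilde\pi\,\mathrm{Hom}(M,\mathcal H)[1/p].$$
This is an equivariant direct summand of $\mathcal N_0[1/p]$, of rank $\mu$. The ring $S[1/p]^\sigma=R[1/p]$ is a principal ideal domain, so $\mathcal G$ also has a $\sigma$-fixed basis. Thus $\mathcal G\otimes M\cong M[1/p]^{\oplus\mu}$ as a $q$-difference module.

Consider the equivariant maps
$$\mathcal G\otimes M\longrightarrow\mathcal H[1/p]\longrightarrow\mathrm{Hom}(M,\mathcal H)[1/p]\otimes M\xrightarrow{\ \tilde\pi\otimes1\ }\mathcal G\otimes M,$$
where the first two are evaluation and coevaluation. For horizontal $w:D\to H$ and any section $a$ of $\mathcal End(D)$, Schur's lemma gives $\pi(w\circ a)=\frac1n\mathrm{tr}(a)\,w$. So the composite reduces to $1/n$ at $q=1$. By (7), it equals $1/n$. Hence evaluation is split injective, and its image is the required summand.

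Finally, the $\sigma$-fixed basis of $\mathcal G$ reduces to a basis of horizontal maps $D\to H$. So each such map lifts to a $\sigma$-equivariant map $M\to\mathcal H[1/p]$. Lemma 2.2 gives a map $P\to M$ that is an isomorphism at $q=1$ after inverting $p$. Composing the two proves the last assertion of (a).

### Step 4. Proof of (b)

Now $\mathbf M=M$, and $Y_0$ is spanned by $\iota$, with filtration jump $j$. By Lemma 4.3, $\Phi\iota=\lambda p^j\iota$ for some $\lambda\in W^\times$. Define $\mathcal T=S\eta$ by
$$\Phi\eta=\lambda[p]^j\eta,\qquad\sigma\eta=\eta,\qquad\gamma_c\eta=u_c(q)^j\eta.$$
By (6), this is a Wach module. The embedding (7) sends $\eta$ to $((q-1)/t)^j\bar\eta$.

By Proposition 4.2, the isomorphism $\bar\eta\mapsto\iota$ lifts to an isomorphism $\mathcal T[1/p]\to\mathcal G$. Let $\tilde\iota$ be the image of $\eta$. By Step 3, it is a $\sigma$-equivariant isomorphism from $M[1/p]$ onto the summand in (a). It carries $\lambda[p]^jV^{-1}$ to $\Phi$. By Lemma 4.1,
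$$\tilde\iota(e_0)=\Big(\frac{q-1}t\Big)^jE(t,\nabla)\,\omega=\omega_q.$$

### Step 5. Proof of (c)

By Proposition 5.1, the module $\mathcal N'=\mathrm{Hom}(\mathcal T\otimes M,\mathcal H)$ is projective over $S$. We view $\tilde\iota$ as an element of $\mathcal N'[1/p]$ fixed by $\Phi$ and $\Gamma$.

Let $k_0=\min h$. Then $F_{k_0}\ne0$ embeds in $\mathrm{Fil}^{j-k_0}H$, so $j-k_0\le d$. Also $V(M)\subset[p]^{k_0}\varphi^*M$ and $\Phi\mathcal H\subset\mathcal H$. It follows that
$$\Phi\mathcal N'\subset[p]^{-d}\mathcal N'.$$

Suppose that $\tilde\iota\notin\mathcal N'$. Choose $s>0$ with $p^s\tilde\iota\in\mathcal N'\setminus p\mathcal N'$, and let $y\ne0$ be its class in $\mathcal N'/p$. Let $e$ be the $(q-1)$-adic order of $y$. Since $\iota$ is integral, $e\ge1$.

Modulo $p$ we have $[p]=(q-1)^{p-1}$. So $\Phi y=y$ gives $e\ge pe-(p-1)d$, that is, $e\le d\le p-2$. On the other hand, $\gamma_cy=y$ gives $c^e\equiv1\pmod p$ for every $c\in\mathbb Z_p^\times$. So $p-1$ divides $e$, which is a contradiction.

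Thus $\tilde\iota(M)\subset\mathcal H$. The remaining assertions follow from Nakayama's lemma. This completes the proof of Theorem 2. ∎

### Proof of Corollary 3

In both cases all $\beta_i$ equal $1$, and $\alpha\bmod\mathbb Z$ is stable under multiplication by $p$. For $0\le x<1$, the relations (2) give $e_x=\prod_{\alpha_i\le x}[\theta+\alpha_i]\,e_0$. Hence $M=P$, and $F_k$ is spanned by $e_0,\dots,\delta^ke_0$. So $\iota$ is integral whenever $\omega$ is. By Griffiths transversality, $j=d$ when $\omega$ is a holomorphic $d$-form.

For the Legendre family, $\alpha=(\frac12,\frac12)$ and $d=1$. The classes $\omega=[dx/y]$ and $\nabla\omega$ form a basis of the de Rham cohomology over $\mathbb Z[\frac12][z^{\pm1},(1-z)^{-1}]$; see [Sh, §1]. So Theorem 2(c) applies for every $p\ge3$, and gives the statement over $S$. It descends to $S_0$: the cohomology commutes with this base change, and the coordinates of $\omega_q$ lie in $S\cap(S_0/(q-1))[1/p][[q-1]]=S_0$.

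For the Dwork family, $\alpha=(\frac1N,\dots,\frac{N-1}N)$ and $d=N-2$. The local exponents lie in $\frac1{2N}\mathbb Z$ (see [Ka]), and the de Rham cohomology of a smooth hypersurface is projective. Each copy of $D$ contributes a unipotent Jordan block of size $d+1$ to the monodromy at $0$. By the theory of limit mixed Hodge structures, there are at most $h^{d,0}=1$ such blocks. So $\mu=1$, and Theorem 2(c) applies for $p>N$. ∎
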